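\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}

\begin{document}

\title[Global solutions of the Prandtl-Shercliff model]{Global Solutions of the Prandtl-Shercliff Model: Small Amplitude in 2D and the Nonlinear Problem in 3D}
\author{Claude}
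\date{Autonomous unpublished manuscript}

\keywords{Prandtl-Shercliff model, critical norms, analytic smoothing, ill-posedness}

\begin{abstract}
We prove that the two-dimensional Prandtl-Shercliff model is globally well-posed for Sobolev data of any size, provided that their amplitude is below an absolute constant. It is even enough that the data be small in the largest scale-invariant Besov space. The solutions are analytic in all variables up to the boundary, uniformly in time. In three dimensions we construct global solutions of the nonlinear system for small data that are analytic in a single tangential variable, which answers a question of Li, Xu and Yang. We also show that no Gevrey class of order greater than one can replace analyticity in that variable.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Prandtl-Shercliff model governs the thin layer that a conducting fluid forms along a wall parallel to a strong magnetic field. It was derived from the MHD equations by G\'erard-Varet and Prestipino \cite{GP}. Let $z>0$ be the normal variable and $x$ the direction of the applied field. Write $\nabla_h=\p_x$ in two dimensions and $\nabla_h=(\p_x,\p_y)$ in three. With zero outer flow the model reads
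\begin{equation}\label{main}
\left\{
\begin{aligned}
&(\p_t+\bu\cdot\nabla_h+w\p_z-\p_z^2)\bu=\p_x\mathbf f,\\
&\p_x\bu+\p_z^2\mathbf f=0,\qquad \nabla_h\cdot\bu+\p_zw=0,\\
&(\bu,w,\mathbf f)|_{z=0}=0,\qquad \lim_{z\to+\infty}(\bu,\mathbf f)=0,\qquad \bu|_{t=0}=\bu_0.
\end{aligned}
\right.
\end{equation}
Here $\bu$ and $w$ are the tangential and normal velocities, and $\mathbf f$ is the induced tangential field. In two dimensions we write $u,f$ for $\bu,\mathbf f$.

Without the term $\p_x\mathbf f$ this is the Prandtl system, in which $w$ costs one tangential derivative. That system is well-posed in Sobolev spaces for monotone two-dimensional data \cite{AWXY,MW}, and linearly ill-posed in general \cite{GD}. Without structural assumptions it is locally well-posed in the Gevrey class of order $2$ \cite{DG,LMY}. Global small analytic solutions in two dimensions were obtained in \cite{PZ}. For ill-posedness of a different three-dimensional MHD layer, see \cite{ZW}.

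In two dimensions the Shercliff term compensates for the loss of derivative, and \eqref{main} is locally well-posed in Sobolev spaces; see \cite{GP} for the linearized problem and \cite{QDW} for the nonlinear one. The closest work to ours, and the only global theory we know of, is that of W.-X.~Li, Z.~Xu and A.~Yang \cite{LXY}. They proved global well-posedness and space-time analytic smoothing in two dimensions for data that are small in the weighted Sobolev space $\HH$ recalled below. In three dimensions they treated the linearization at a small shear flow, for data analytic in $y$. They left the global nonlinear problem open, even for analytic data.

We improve on both results. In two dimensions we remove the smallness of the Sobolev norm, and keep only the smallness of a scale-invariant norm weaker than the $L^\infty$ norm. In three dimensions we solve the nonlinear problem for small data, and we prove that analyticity in $y$ is necessary. We do not settle whether every large two-dimensional solution is global; see Remark \ref{rem:large}.

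\subsection{Notations}
\begin{enumerate}
\item Subscripts $t,x,z$ denote derivatives, and $\jz=(1+z^2)^{1/2}$. On $\R^2_+$ we write $\norm{\cdot}$ for the $L^2$ norm, and $\norm{\cdot}_1$, $(\cdot,\cdot)_1$ for the norm and inner product of $H^1_xL^2_z$.
\item Tangential velocities and forcing terms are extended to $z<0$ as odd functions. A hat denotes the Fourier transform in all space variables, normalized to be an isometry on $L^2$ of the half-space. The variables dual to $x,y,z$ are $\xi,\eta,\zeta$.
\item $L$ and $J$ are the Fourier multipliers with symbols
\[
\ell=\zeta^2+\xi^2/\zeta^2\qquad\text{and}\qquad-\xi/\zeta.
\]
Thus $\p_zJ=-\p_x$, $\ell\ge2|\xi|$ and $|\zeta\p_\zeta\ell|\le2\ell$.
\item We put $w[\ba]=-\int_0^z\nabla_h\cdot\ba\,dz'$ and $N(\ba,\bb)=\ba\cdot\nabla_h\bb+w[\ba]\p_z\bb$.
\end{enumerate}
The constraints in \eqref{main} give $w=w[\bu]$ and $\mathbf f=\int_0^zJ\bu\,dz'$, so that $\p_x\mathbf f=-J^2\bu$. The system becomes
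\begin{equation}\label{abs}
\p_t\bu+L\bu+N(\bu,\bu)=0.
\end{equation}
We work with \eqref{abs}, and check afterwards that $\mathbf f$ tends to zero at infinity for $t>0$.

\subsection{Function spaces and main results}
We begin with two dimensions. The energy and dissipation used in \cite{LXY} are
\[
\norm h_{\HH}^2=\norm h_1^2+\norm{\jz h_z}_1^2,\qquad
\DD(h)^2=\norm{\jz h_{zz}}_1^2+\norm{\jz h_x}_1^2 .
\]
Let $\HH_0$ be the space of $h\in\HH$ with $h|_{z=0}=0$. A solution on $[0,T^*)$ is required to satisfy $u\in L^\infty(0,T;\HH_0)$ and $\DD(u)\in L^2(0,T)$ for all $T<T^*$.

The equation is invariant under $u\mapsto u(\lambda^2t,\lambda^2x,\lambda z)$, and so is the following norm.

\begin{definition}
Fix an even $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\varphi(\zeta)=\chi(\zeta)-\chi(2\zeta)$. We set
\[
\norm h_*=\sup_{r>0,\ 0<\theta\le1}\theta^{1/8}\norm{\chi(\theta r^2D_x)\varphi(rD_z)h}_{L^\infty}.
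\]
\end{definition}

Clearly $\norm h_*\le C\norm h_{L^\infty}\le C\norm h_{\HH}$.

\begin{theorem}\label{thm:2D}
For every $u_0\in\HH_0$, the two-dimensional system \eqref{main} has a unique maximal solution $u$, defined on $[0,T^*)$. There are absolute constants $\eps_0,C>0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $\norm{u_0}_*\le\eps_0$, then $T^*=\infty$ and $\norm{\p_zu(t)}_{L^\infty}\le C\norm{u_0}_*\,t^{-1/2}$. In particular, the solution is global if $\norm{u_0}_{L^\infty}\le\eps_0/C$, whatever the size of $\norm{u_0}_{\HH}$.
\item[(ii)] Whenever $T^*=\infty$, we have $\DD(u)\in L^2(0,\infty)$, and there is $M=M(u_0)$ with
\begin{equation}\label{smooth}
\forall\ k,m,n\ge0,\quad\sup_{t>0}t^{k+m+\frac n2}\norm{\p_t^k\p_x^m\p_z^nu(t)}_{\HH}\le M^{k+m+n+1}(k+m+n)!.
\end{equation}
\item[(iii)] If $T^*<\infty$, then $T^*\le C\norm{u_0}_{L^2}^{4/3}$ and $\limsup_{t\to T^*}\norm{\p_zu(t)}_{L^\infty}=\infty$.
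\end{enumerate}
\end{theorem}

\begin{remark}
Let $\dot B^0_{\infty,\infty}$ be the Besov space built on the annuli $|\xi|^{1/2}+|\zeta|\sim2^l$. The support of $\chi(\theta r^2\xi)\varphi(r\zeta)$ meets $O(1+|\log\theta|)$ of these annuli, so
\[
\norm h_*\le C\norm h_{\dot B^0_{\infty,\infty}}.
\]
If a Banach space is continuously embedded in $\mathcal S'(\R^2)$, and its norm is invariant under translations and the above scaling, then that norm dominates the $\dot B^0_{\infty,\infty}$ norm. This is seen by testing against the translates and dilates of one function, as in \cite{Can}. Part (i) therefore covers smallness in every such space. By contrast, the Navier-Stokes equations are ill-posed in their largest critical space \cite{BP}.
\end{remark}

\begin{remark}
Some data of large amplitude are covered too. On the support of $\chi(\theta r^2\xi)\varphi(r\zeta)$ we have $\theta\le8\zeta^2/|\xi|$, whence
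\[
\norm h_*\le C\int\min(1,\zeta^2/|\xi|)^{1/8}|\hat h|\,d\xi d\zeta.
\]
Every $\phi\in\HH_0$ has $\hat\phi\in L^1$. By dominated convergence, the data $\phi(\lambda x,z)$, $\phi(x,z/\lambda)$ and $\cos(\lambda x)\phi(x,z)$ give global solutions for all large $\lambda$.
\end{remark}

\begin{remark}\label{rem:large}
We do not know whether case (iii) occurs. The bounds we have for arbitrary data come from the identities \eqref{energy} for $\norm u$ and $\norm{u_z}$, and both are supercritical for the scaling.
\end{remark}

In three dimensions, let $\bU(t,z)\in\R^2$ solve the heat equation with $\bU|_{z=0}=0$ and $\bU\to0$ as $z\to\infty$. The choice $\bU=0$ is allowed. The perturbation $\ba=\bu-\bU$ satisfies
\begin{equation}\label{pert}
\p_t\ba+L\ba+N(\bU,\ba)+N(\ba,\bU)+N(\ba,\ba)=0,\qquad\ba|_{t=0}=\ba_0.
\end{equation}
Dropping $N(\ba,\ba)$ gives the linearized system of \cite{LXY}. Solutions of \eqref{pert} are understood through Duhamel's formula.

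\begin{definition}
Let $0<\rho\le1$, and let $\tilde\ba(k,z)$ be the Fourier transform of $\ba$ in $(x,y)$, with $k=(\xi,\eta)$. Put
\[
\Lambda(t,k)=1+(1+t)|\xi|+|\eta|,\qquad\Phi(t,k)=\tfrac14t|\xi|+\rho\big(1+(1+t)^{-\frac12}\big)|\eta|.
\]
The spaces $\mathcal X_\rho$ of data and $\mathbb X_\rho$ of solutions consist of the functions vanishing at $z=0$ for which the following norms are finite:
\begin{align*}
\norm{\ba_0}_{\mathcal X_\rho}&=\sup_k\,(1+|\xi|+|\eta|)^3e^{2\rho|\eta|}\norm{\tilde\ba_0(k)}_{W^{1,1}_z},\\
\norm\ba_{\mathbb X_\rho}&=\sup_{t\ge0,\,k}\Lambda^3e^\Phi\Big(\norm{\tilde\ba(t,k)}_{L^1_z}+\Big(\frac{1+t}\Lambda\Big)^{\frac12}\norm{\p_z\tilde\ba(t,k)}_{L^1_z}\Big).
\end{align*}
\end{definition}

For example, $\norm{\ba_0}_{\mathcal X_\rho}$ is finite if $\sum_m\frac{(3\rho)^m}{m!}\norm{\p_y^m\ba_0}_{W^{4,1}(\R^3_+)}$ is finite. Only finite regularity is needed in $x$ and $z$. Unlike the spaces used for the linear problem in \cite{LXY}, these are based on $L^1$.

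\begin{theorem}\label{thm:3D}
There are absolute constants $\eps_1,C>0$ such that, if $0<\rho\le1$ and
\begin{equation}\label{ass3}
\norm{\ba_0}_{\mathcal X_\rho}\le\eps_1\rho,\qquad\norm{\p_z\bU(t)}_{L^1_z}\le\eps_1\rho\,(1+t)^{-\frac32}\quad(t\ge0),
\end{equation}
then the nonlinear system \eqref{pert} has a global solution with $\norm\ba_{\mathbb X_\rho}\le C\norm{\ba_0}_{\mathcal X_\rho}$. It is unique in the ball $\norm\ba_{\mathbb X_\rho}\le\sqrt{\eps_1}\rho$, and $\bU+\ba$ solves \eqref{main}. For $t>0$ and $m,n\ge0$,
\begin{equation}\label{decay3}
\norm{\p_x^m\p_y^n\ba(t)}_{L^\infty}\le C\norm{\ba_0}_{\mathcal X_\rho}(1+t)^{-\frac32}(4/t)^m\rho^{-n}m!\,n!.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:shear}
Suppose that $\bU_0=\bU|_{t=0}$ vanishes at $z=0$ and that $\int_0^\infty z\bU_0\,dz=0$. Its odd extension is then the third derivative of a function whose $L^1$ norm is at most $C\norm{z^3\bU_0}_{L^1}$. Hence
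\[
\norm{\p_z\bU(t)}_{L^1}\le C(1+t)^{-2}\big(\norm{z^3\bU_0}_{L^1}+\norm{\bU_0'}_{L^1}\big).
\]
So \eqref{ass3} admits the small Gaussian-weighted shear flows constructed in \cite{LXY}.
\end{remark}

The last theorem shows that analyticity in $y$ cannot be weakened. It also shows that, already for the linearized system, the size of the shear flow cannot in general exceed a multiple of the radius of analyticity.

\begin{theorem}\label{thm:ill}
There exist $c_0,t_0>0$, a real $V_0\in C_c^\infty((0,\infty))$ with $\int zV_0\,dz=0$, and a complex $\phi\in C_c^\infty((0,\infty))$ with the following property. Let $\eps>0$ and $0<t_1\le t_0$, and linearize \eqref{pert} at $\bU=(0,\eps e^{t\p_z^2}V_0)$. Then there are arbitrarily large $\eta$ such that the mode $k=(\sqrt{\eps\eta},\eta)$ with initial value $(0,\phi)$ satisfies
\begin{equation}\label{growth}
\norm{\tilde\ba(t_1,k)}_{L^2_z}\ge c_0\,e^{c_0\eps t_1\eta}.
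\end{equation}
Consequently, no estimate
\begin{equation}\label{false}
\norm{\ba(t_1)}_{L^2}\le M\norm{e^{r|D_x|+\varrho|D_y|^{1/s}}\ba_0}_{H^n}
\end{equation}
holds for the linearized system if $s>1$, whatever $M,r,\varrho,n$ are. The same is true if $s=1$ and $\varrho<c_0\eps t_1$. For $s>1$ and small $\eps$, estimate \eqref{false} also fails for the nonlinear solutions of Theorem \ref{thm:3D} with arbitrarily small data.
\end{theorem}

\begin{remark}
The three-dimensional Prandtl system is well-posed in the Gevrey class of order $2$ \cite{LMY}. Thus the Shercliff term, although dissipative, makes the three-dimensional problem more unstable. The growth is of Kelvin-Helmholtz type. It is related to Drazin's observation \cite{Dr} that long waves on a shear layer stay unstable in a parallel field at small magnetic Reynolds number. Rescaling a long-wave instability to obtain ill-posedness is familiar from the hydrostatic equations \cite{Ren}.
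\end{remark}

Sections \ref{sec:2D}, \ref{sec:3D} and \ref{sec:ill} prove Theorems \ref{thm:2D}, \ref{thm:3D} and \ref{thm:ill}. Two elementary kernel bounds are proved in Appendix \ref{app}. The letters $C,c$ denote positive constants that may change from line to line.

\section{Proof of Theorem \ref{thm:2D}}\label{sec:2D}

The first three subsections treat data of any size, and reduce the theorem to a bound on $\norm{u_z}_{L^\infty}$. That bound is the main step and is proved in Subsection \ref{sub:key}. For a solution $u$ we write $\omega=u_z$ and $j=Ju$.

\subsection{Local existence and uniqueness}
For $s=-1,0,1$, let $\KK^s$ be the Hilbert space of odd functions with norm
\[
\norm h_{\KK^s}^2=\int_{\zeta\ne0}\ell^s\langle\xi\rangle^2\big(\langle\zeta\rangle^2|\hat h|^2+|\zeta\p_\zeta\hat h|^2\big)\,d\xi d\zeta.
\]
Both $L$ and $\p_x$ are bounded from $\KK^1$ to $\KK^{-1}$. Since $\norm{\p_\zeta(\zeta g)}_{L^2}=\norm{\zeta\p_\zeta g}_{L^2}$, we have $\KK^0=\HH_0$ isometrically. We also use the unweighted dissipation
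\[
\dd(h)^2=\norm{h_z}_1^2+\norm{Jh}_1^2+\norm{h_{zz}}_1^2+\norm{h_x}_1^2 .
\]
Apply Hardy's inequality $\norm{g/\zeta}_{L^2}\le2\norm{\p_\zeta g}_{L^2}$ to the odd functions $\hat h$, $\zeta^2\hat h$ and $\hat F$. For $h\in\HH_0$ this gives
\begin{equation}\label{equiv}
\norm h_{\KK^1}\simeq\DD(h),\qquad\dd(h)\le C\DD(h),\qquad\norm F_{\KK^{-1}}\le C\norm{\jz F}_1.
\end{equation}

Functions with $\hat h\in C_c^\infty(\{\zeta\neq0\})$ are dense in $\KK^0\cap\KK^1$, so the estimates of this subsection need only be checked for them. For an odd Schwartz function $g$, integration by parts gives $-(g_{zz},g)_{\HH}=\norm{\jz g_{zz}}_1^2$. Taking $g=h$ and $g=(-\p_z^2)^{-1}h_x$, we recover the identity found in \cite{LXY}:
\begin{equation}\label{coerc}
(Lh,h)_{\HH}=\DD(h)^2 .
\end{equation}

The Sobolev inequality in $z$ yields
\begin{equation}\label{sob}
\begin{gathered}
\sup_z\norm h_{H^1_x}\le C\norm h_{\HH},\qquad\sup_z\norm{h_z}_{H^1_x}\le C\dd(h),\\
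\sup_z\norm{w[h]}_{H^1_x}\le C\norm{Jh}_1^{\frac12}\norm{h_x}_1^{\frac12}\le C\dd(h).
\end{gathered}
\end{equation}
Next, $\int_\R\ell^{-1}d\xi=\pi$. We estimate $\norm{\hat h}_{L^1}$ by Cauchy-Schwarz with the weight $(\mu^2+\zeta^2)\ell$ and optimize in $\mu$, to get
\begin{equation}\label{agmon}
\norm h_{L^\infty}^2\le C\big(\norm{h_z}+\norm{Jh}\big)\big(\norm{h_{zz}}+\norm{h_x}\big).
\end{equation}
In particular $\norm h_{L^\infty}+\norm{h_x}_{L^\infty}\le C\dd(h)$.

\begin{lemma}\label{lem:N}
For $a,b\in\KK^0\cap\KK^1$ we have
\begin{gather}
\norm{\jz ab_x}_1\le C\norm a_{\HH}\DD(b),\qquad
\norm{\jz w[a]b_z}_1\le C\norm{Ja}_1^{\frac12}\norm{a_x}_1^{\frac12}\norm b_{\HH},\label{N1}\\
\norm{N(a,b)}_1\le C\dd(a)\DD(b),\label{N2}\\
|(N(a,b),b)_{\HH}|\le C\big(\dd(a)\DD(b)+\DD(a)\dd(b)\big)\norm b_{\HH}.\label{N3}
\end{gather}
\end{lemma}

\begin{proof}
The space $H^1_x$ is an algebra. So \eqref{N1} and \eqref{N2} follow from \eqref{sob}, if for \eqref{N2} we write $ab_x=(a/z)(zb_x)$.

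In \eqref{N3}, the contribution of $w[a]b_z$ is bounded by \eqref{N1} and \eqref{equiv}. The remaining part is
\[
(ab_x,b)_{\HH}=(ab_x,b)_1+(\jz a_zb_x,\jz b_z)_1+\frac12\int\jz^2a_x(b_{xz}^2-b_z^2).
\]
The first two terms are at most $C\dd(a)\DD(b)\norm b_{\HH}$, by \eqref{sob}. The last is at most
\[
\norm{a_x}_{L^\infty}\norm{\jz b_{xz}}^2+\norm{\jz a_x}\,\norm{b_z}_{L^\infty}\norm{\jz b_z}.
\]
Here $\norm{\jz b_{xz}}\le\norm b_{\HH}$, and an integration by parts in $z$ also gives $\norm{\jz b_{xz}}\le C\DD(b)$. Now \eqref{sob} and \eqref{agmon} give \eqref{N3}.
\end{proof}

For $0<T\le\infty$ define, with their natural norms,
\[
\mathbb F_T=L^2(0,T;\KK^{-1}),\qquad
\mathbb E_T=\{b\in L^\infty(0,T;\KK^0)\cap L^2(0,T;\KK^1):\ b_t\in\mathbb F_T\}.
\]
Elements of $\mathbb E_T$ are continuous in time with values in $\HH_0$, up to $t=T$ if $T<\infty$. By \eqref{N1}, the map $N:\mathbb E_T\times\mathbb E_T\to\mathbb F_T$ is bounded uniformly in $T$. By \eqref{N1} and the equation, a solution on $[0,T^*)$ belongs to $\mathbb E_T$ for all $T<T^*$.

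\begin{lemma}\label{lem:lin}
For $a\in\mathbb E_T$, the map
\[
\mathcal L_ab=\big(b_t+Lb+N(a,b)+N(b,a),\ b(0)\big)
\]
is an isomorphism from $\mathbb E_T$ onto $\mathbb F_T\times\HH_0$. The norm of its inverse is bounded by an increasing function of $\norm a_{\mathbb E_T}$ that does not depend on $T$.
\end{lemma}

\begin{proof}
For $a=0$ this follows from \eqref{coerc} and Lions' theorem on parabolic variational problems. By the method of continuity along $sa$, $0\le s\le1$, it remains to bound $b$ in terms of $(F,b(0))=\mathcal L_ab$. Put $\mathcal R=\DD(a)\norm b_{\HH}+\norm F_{\KK^{-1}}$. Lemma \ref{lem:N} gives
\begin{align*}
\frac12\frac d{dt}\norm b_1^2+\norm{Jb}_1^2&\le C\mathcal R\,\DD(b),\\
\frac12\frac d{dt}\norm b_{\HH}^2+\DD(b)^2&\le C\mathcal R\,\DD(b)+C\norm a_{\HH}\norm{Jb}_1^{\frac12}\DD(b)^{\frac32},
\end{align*}
where the last term comes from $w[b]a_z$. That term is at most $\frac14\DD(b)^2+K\norm{Jb}_1^2$, with $K=C\norm a_{\mathbb E_T}^4$. Adding $K$ times the first inequality to the second, we get
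\[
\frac d{dt}\big(K\norm b_1^2+\norm b_{\HH}^2\big)+\DD(b)^2\le C(1+K)^2\big(\DD(a)^2\norm b_{\HH}^2+\norm F_{\KK^{-1}}^2\big).
\]
Gronwall's inequality bounds $b$, and the equation then bounds $b_t$.
\end{proof}

Let $u_0\in\HH_0$ and $a=e^{-tL}u_0\in\mathbb E_\infty$. Then $a+b$ solves \eqref{abs} with datum $u_0$ if and only if
\[
b=-\mathcal L_a^{-1}\big(N(a,a)+N(b,b),\,0\big).
\]
Since $\norm{N(a,a)}_{\mathbb F_T}\to0$ as $T\to0$, the contraction principle gives a solution for small $T$. Two solutions $u_1,u_2$ with the same datum satisfy $\mathcal L_{(u_1+u_2)/2}(u_1-u_2)=0$, so they coincide. Hence there is a unique maximal solution, and
\begin{equation}\label{cont}
u\in\mathbb E_{T^*}\quad\Longrightarrow\quad T^*=\infty .
\end{equation}

\subsection{Analytic smoothing effect}
The proof of smoothing in \cite{LXY} uses smallness. We use instead the parameter trick of Angenent \cite{Ang} in $(t,x)$, and the method of majorants in $z$.

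\begin{proposition}\label{prop:an}
Let $u\in\mathbb E_T$ be a solution, where $T\le\infty$. Then \eqref{smooth} holds on $(0,T)$ for some $M$. Moreover $u\in C^\infty((0,T);\KK^1)$, the function $t^{1/2}\DD(u(t))$ is bounded, $u_{zz}|_{z=0}=0$, and $f\to0$ as $z\to\infty$.
\end{proposition}

\begin{proof}
\textit{Step 1 (The variables $t$ and $x$).} Consider the polynomial map
\[
(v,\lambda,\mu)\mapsto\big(v_t+\lambda(Lv+N(v,v))-\mu v_x,\ v(0)-u_0\big)
\]
from $\mathbb E_T\times\R^2$ to $\mathbb F_T\times\HH_0$. It vanishes at $(u,1,0)$, where its derivative in $v$ is the isomorphism $\mathcal L_u$. The implicit function theorem gives a family of zeros $v^{\lambda,\mu}$ that is analytic near $(1,0)$. By uniqueness, $v^{\lambda,\mu}(t,x,z)=u(\lambda t,x+\mu t,z)$ wherever both sides are defined. Differentiating at $(1,0)$, we find
\begin{equation}\label{tan}
\norm{t^{k+m}\p_t^k\p_x^mu}_{\mathbb E_T}\le M^{k+m+1}(k+m)!.
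\end{equation}

Write $h\in\mathcal G_\sigma(X)$ if, for some $M$ and all $k,m$,
\[
\sup_{0<t<T}t^{\sigma+k+m}\norm{\p_t^k\p_x^mh}_X\le M^{k+m+1}(k+m)!.
\]
The Sobolev inequality on $[t/2,t]$ gives
\[
t\norm{h(t)}_X^2\le C\int_0^T\big(\norm h_X^2+\norm{s\p_sh}_X^2\big)ds.
\]
Hence \eqref{tan} implies $u\in\mathcal G_0(\KK^0)\cap\mathcal G_{1/2}(\KK^1)$.

\textit{Step 2 (Low normal derivatives).} Let $\mathcal A$ be the Banach algebra of functions on $\R_+^2$ with norm $\sup_z\norm h_{H^1_x}+\norm{\jz h_z}_1$. By Hardy's inequality, $\HH=\mathcal A\cap L^2$, and on this space the norms of $\HH$ and $\mathcal A$ are equivalent. By \eqref{sob},
\[
u\in\mathcal G_0(\mathcal A),\qquad\omega,\ j,\ w\in\mathcal G_{1/2}(\mathcal A).
\]
Leibniz's formula gives $N(u,u)\in\mathcal G_1(\mathcal A)$. This function is in $L^2$ and vanishes at $z=0$. Therefore $Lu=-u_t-N(u,u)\in\mathcal G_1(\KK^0)$. The multiplier $\zeta^2/\ell$ is bounded on $\KK^0$, so
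\[
u_{zz},\ f_x\in\mathcal G_1(\KK^0).
\]
In particular $u_{zz}|_{z=0}=0$, and $\norm{f_x(\cdot,z)}_{L^2_x}=O(z^{-1/2})$ for each $t>0$. Also $\norm{f(\cdot,z)}_{L^2_x}=o(z^{1/2})$, because $f_z=j\in L^2$. It follows that $\sup_x|f|^2\le2\norm f_{L^2_x}\norm{f_x}_{L^2_x}\to0$ as $z\to\infty$.

\textit{Step 3 (All normal derivatives).} For $z>0$ we have
\begin{equation}\label{vort}
\omega_t+u\omega_x+w\omega_z-\omega_{zz}=j_x,\qquad j_z=w_z=-u_x .
\end{equation}
Fix $t_1\in(0,T)$ and define
\[
Y(\lambda,\mu)=\big(u,\ t_1^{1/2}\omega,\ t_1\omega_z,\ t_1^{1/2}j,\ t_1^{1/2}w\big)(\lambda t_1,\cdot+\mu t_1,\cdot)\in\mathcal A^5 .
\]
By Step 2, $\norm{\p_\lambda^k\p_\mu^mY_i(1,0)}_{\mathcal A}\le M^{k+m+1}(k+m)!$ with $M$ independent of $t_1$. By \eqref{vort},
\[
t_1^{1/2}\p_zY=\big(Y_2,\ Y_3,\ \p_\lambda Y_2+Y_1\p_\mu Y_2+Y_5Y_3-\p_\mu Y_4,\ -\p_\mu Y_1,\ -\p_\mu Y_1\big).
\]
By the Cauchy-Kovalevskaya theorem, the scalar problem
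\[
\p_zg=C(1+g)(g+\p_\lambda g+\p_\mu g),\qquad g|_{z=0}=\frac M{1-M(\lambda-1+\mu)}
\]
has an analytic solution near $(z,\lambda,\mu)=(0,1,0)$. Here $C\ge1$ is the algebra constant of $\mathcal A$. Induction on $n$ with Leibniz's formula shows that every $\p_z^nY$ takes values in $\mathcal A^5$, and that
\[
\norm{(t_1^{1/2}\p_z)^n\p_\lambda^k\p_\mu^mY_i(1,0)}_{\mathcal A}\le\p_z^n\p_\lambda^k\p_\mu^mg(0,1,0).
\]
The $z$-derivative of an element of $\mathcal A$ is in $L^2$. So for $i=1$ we may pass to the norm of $\HH$, and \eqref{smooth} follows.
\end{proof}

\subsection{A continuation criterion}
Proposition \ref{prop:an} justifies the computations below for $0<t<T^*$. Testing \eqref{abs} with $u$ and \eqref{vort} with $\omega$ gives
\begin{equation}\label{energy}
\frac12\frac d{dt}\norm u^2+\norm\omega^2+\norm j^2=0,\qquad
\frac12\frac d{dt}\norm\omega^2+\norm{\omega_z}^2+\norm{u_x}^2=0 .
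\end{equation}

\begin{proposition}\label{prop:cont}
If $\norm{\omega(t)}_{L^\infty}$ is bounded on $I=[t_1,T^*)$ for some $t_1\in(0,T^*)$, then $T^*=\infty$ and $u\in\mathbb E_\infty$.
\end{proposition}

\begin{proof}
Put $p=u_x$, so that $p_z=\omega_x$. Testing \eqref{vort} with $-\omega_{zz}$ gives
\[
\frac12\frac d{dt}\norm{\omega_z}^2+\norm{\omega_{zz}}^2+\norm{p_z}^2=\int(p\,\omega_z^2-\omega p_z\omega_z)=-\int\omega\,(p\,\omega_{zz}+2p_z\omega_z).
\]
By \eqref{energy}, $\norm p^2+\norm{\omega_z}^2\in L^1(I)$. Young's inequality therefore shows that
\begin{equation}\label{mid}
\norm{\omega_z}\in L^\infty(I),\qquad\norm p^2+\norm{\omega_z}^2+\norm{p_z}^2\in L^1(I).
\end{equation}

Let $\delta^2=\norm{p_z}^2+\norm{Jp}^2+\norm{p_{zz}}^2+\norm{p_x}^2$. By \eqref{agmon} and the Sobolev inequality in $z$,
\[
\norm p_{L^\infty}\le C\delta,\qquad\norm{w_x}_{L^2_xL^\infty_z}\le C\norm{Jp}^{\frac12}\delta^{\frac12}.
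\]
If $h|_{z=0}=0$, then $\p_x\int h_z^2dz=-2\int h_{zz}h_xdz$, and so $\norm{h_z}_{L^\infty_xL^2_z}^2\le2\norm{h_{zz}}\norm{h_x}$. We use this for $h=u$ and $h=p$. Differentiating \eqref{abs} and \eqref{vort} in $x$, we obtain
\begin{align*}
\frac12\frac d{dt}\norm p^2+\norm{p_z}^2+\norm{Jp}^2&=-\int(p^3+w_x\omega p)\le C\delta\big(\norm p+\norm{\omega_z}\big)\norm p,\\
\frac12\frac d{dt}\norm{p_z}^2+\norm{p_{zz}}^2+\norm{p_x}^2&=-\int(p\,p_z^2+w_x\omega_zp_z)\\
&\le C\delta\norm{p_z}^2+C\norm{\omega_z}\norm{Jp}^{\frac12}\delta^{\frac32}.
\end{align*}
Take $K=1+C\sup_I\norm{\omega_z}^4$ with $C$ large, and put $E=K\norm p^2+\norm{p_z}^2$. Then
\[
E'+\delta^2\le C_K\big(\norm p^2+\norm{\omega_z}^2+\norm{p_z}^2\big)E .
\]
By \eqref{mid} and Gronwall's inequality, $\delta\in L^2(I)$. Together with \eqref{energy}, this gives $\dd(u)\in L^2(I)$.

Finally, \eqref{coerc} and \eqref{N3} give
\[
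\frac d{dt}\norm u_{\HH}^2+\DD(u)^2\le C\dd(u)^2\norm u_{\HH}^2 .
\]
Hence $u\in\mathbb E_{T^*}$, and \eqref{cont} applies.
\end{proof}

\subsection{The scale-invariant estimate}\label{sub:key}

\begin{theorem}[\emph{A priori} estimate]\label{thm:key}
There are absolute constants $\eps_0,C>0$ such that, if $u_0\in\HH_0$ and $\norm{u_0}_*\le\eps_0$, then
\[
\forall\ 0<t<T^*,\quad\norm{\p_zu(t)}_{L^\infty}\le C\norm{u_0}_*\,t^{-1/2}.
\]
\end{theorem}

The hypothesis does not bound the velocity, so we estimate only its increments. We write Duhamel's formula in a frame that moves with a fluid particle, where the nonlinearity becomes the divergence of a product of two increments. Such frames are used for drift-diffusion equations, for instance in \cite{Sil}, and the product of increments goes back to \cite{CET}. The extra difficulty here is that the kernel of $e^{-tL}$ decays slowly.

Let $|(x,z)|_{\rm p}=|x|^{1/2}+|z|$. For functions on $\R^2$ set
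\[
[h]=\sup_{P\ne P'}\frac{|h(P)-h(P')|}{|P-P'|_{\rm p}^{1/4}},\qquad
[h]_x=\sup_{x\ne x',\,z}\frac{|h(x,z)-h(x',z)|}{|x-x'|^{5/8}},
\]
and
\[
A(h)=[h],\qquad B(h)=[Jh]+[h]_x.
\]
We have $[g]\le C\norm{\langle\xi\rangle\langle\zeta\rangle\hat g}_{L^2}$. Together with \eqref{agmon}, this gives
\begin{equation}\label{finite}
A(h)\le C\norm h_{\HH},\qquad B(h)\le C\dd(h).
\end{equation}

We need three lemmas. The first is proved in Appendix \ref{app}.

\begin{lemma}[Kernel bounds]\label{lem:ker}
Let $\alpha\ge0$ and $\beta$ be integers with $\alpha+\beta\ge0$, and let $K_\tau$ be the convolution kernel with symbol $\xi^\alpha\zeta^\beta e^{-\tau\ell}$. Then
\[
|K_1(x,z)|\le C(1+|x|+|z|)^{-2-\alpha-\beta}.
\]
If $\alpha+\beta\ge1$, and $\gamma_1,\gamma_2\ge0$ satisfy $\gamma_1+\gamma_2<1$, then
\begin{equation}\label{mom}
\int_{\R^2}|K_\tau|\,|x|^{\gamma_1}|z|^{\gamma_2}\,dxdz\le C\tau^{-\alpha-\frac\beta2+\gamma_1+\frac{\gamma_2}2}.
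\end{equation}
\end{lemma}

\begin{lemma}[The linear flow]\label{lem:free}
For $u_0\in\HH_0$ and $t>0$,
\[
t^{\frac18}A(e^{-tL}u_0)+t^{\frac58}B(e^{-tL}u_0)+t^{\frac12}\norm{\p_ze^{-tL}u_0}_{L^\infty}\le C\norm{u_0}_*.
\]
\end{lemma}

\begin{proof}
By scaling we may take $t=1$ and $\norm{u_0}_*=1$. Put $\varphi_0=\chi$ and $\varphi_n=\varphi$ for $n\ge1$. The operators
\[
\Pi_{l,n}=\varphi_n(2^{-l-n}D_x)\varphi(2^{-l}D_z),\qquad l\in\mathbb Z,\ n\ge0,
\]
sum to the identity. With $r=2^{-l}$ and $\theta=\min(1,2^{l-n-1})$, we have $\chi(\theta r^2\xi)=1$ on the support of the symbol of $\Pi_{l,n}$. Hence
\[
\norm{\Pi_{l,n}u_0}_{L^\infty}\le C(1+2^{(n-l)/8}).
\]

Let $v$ be $e^{-L}u_0$ or $Je^{-L}u_0$. In the variables $\xi=2^{l+n}\xi'$, $\zeta=2^l\zeta'$ we have
\[
\ell=4^l\zeta'^2+4^n\xi'^2/\zeta'^2,\qquad\xi/\zeta=2^n\xi'/\zeta'.
\]
Near the support of the symbol of $\Pi_{l,n}$ we have $|\zeta'|\sim1$ and $|\xi'|\le C$, and also $|\xi'|\sim1$ if $n\ge1$. There, all derivatives of $e^{-\ell}$ and $(\xi/\zeta)e^{-\ell}$ in $(\xi',\zeta')$ are $O(e^{-c(4^l+4^n)})$. The localized kernels therefore have $L^1$ norms of that size. Summing in $n$, we find that $v_l=\varphi(2^{-l}D_z)v$ satisfies
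\[
\norm{v_l}_{L^\infty}+2^{-l}\norm{\nabla v_l}_{L^\infty}\le C2^{-l/8}e^{-c4^l}.
\]
Summing in $l$ gives
\[
|v(P+H)-v(P)|\le C\min(R,R^{1/8}),\qquad R=|H_1|+|H_2|.
\]
This minimum is bounded by each of $|H|_{\rm p}^{1/4}$, $R^{5/8}$ and $R$, which proves the lemma.
\end{proof}

Define on $\R^2$ the vector field
\[
q(x,z)=\big(u(x,|z|),\ \operatorname{sgn}(z)\,w(x,|z|)\big).
\]
For $0<t<T^*$ it is bounded, continuous and divergence free. The odd extension of $u$ solves
\begin{equation}\label{whole}
u_t+Lu+q\cdot\nabla u=0\quad\text{in }\R^2 .
\end{equation}
Since $w=j-j|_{z=0}$, we have
\begin{equation}\label{drift}
[q_1]\le A(u),\qquad[q_1]_x\le B(u),\qquad[q_2]\le4B(u).
\end{equation}

\begin{lemma}[The transport term]\label{lem:tr}
Fix a time in $(0,T^*)$, a point $X\in\R^2$ and $\tau>0$. For $m=\xi^\alpha\zeta^\beta$ with $\alpha\ge0$ and $\alpha+\beta\ge0$, set
\[
G_m(H)=\Big(m(D)e^{-\tau L}\big[(q-q(X))\cdot\nabla u\big]\Big)(X+H).
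\]
Write $A=A(u)$ and $B=B(u)$. Then
\begin{equation}\label{four}
\begin{aligned}
|G_1(H)-G_1(0)|&\le CAB\,\tau^{-3/8}|H|_{\rm p}^{1/4},\\
|G_{\xi/\zeta}(H)-G_{\xi/\zeta}(0)|&\le CAB\,\tau^{-7/8}|H|_{\rm p}^{1/4},\\
|G_1(H_1,0)-G_1(0)|&\le CAB\,\tau^{-7/8}|H_1|^{5/8},\\
|G_\zeta(0)|&\le CAB\,\tau^{-3/4}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for each such $m$,
\begin{equation}\label{point}
|G_m(H)|\le CAB\,\tau^{-\alpha-\frac\beta2-\frac38}\big(\tau^{1/8}+|H|_{\rm p}^{1/4}\big).
\end{equation}
Let $K$ be the kernel of $m(D)e^{-\tau L}$. Put $Y=X+H$ and, for $Q=(x,z)$,
\[
F(Q)=\big(q(Y+Q)-q(X)\big)\big(u(Y+Q)-u(Y)\big).
\]
The field $F$ is bounded. Since $q$ is divergence free, the divergence of $F$ is $(q-q(X))\cdot\nabla u$ evaluated at $Y+Q$. By Lemma \ref{lem:ker}, $K=O(|Q|^{-2})$ and $\nabla K=O(|Q|^{-3})$. So we may integrate by parts, and $\int\p_xK\,dx=0$ for every $z$. Thus
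\[
G_m(H)=\int(\p_xK)(-Q)\big(F_1(x,z)-F_1(0,z)\big)\,dQ+\int(\p_zK)(-Q)F_2(Q)\,dQ .
\]
By \eqref{drift},
\begin{align*}
|F_1(x,z)-F_1(0,z)|&\le CAB\,|x|^{5/8}\big(|Q|_{\rm p}+|H|_{\rm p}\big)^{1/4},\\
|F_2(Q)|&\le CAB\,|Q|_{\rm p}^{1/4}\big(|Q|_{\rm p}+|H|_{\rm p}\big)^{1/4}.
\end{align*}
All the moments that occur have $\gamma_1+\gamma_2\le7/8$. Applying \eqref{mom} to $\p_xK$ and $\p_zK$ gives \eqref{point}.

The last line of \eqref{four} is a case of \eqref{point}. For the other lines we use \eqref{point} directly when $|H|_{\rm p}\ge\sqrt\tau$. When $|H|_{\rm p}\le\sqrt\tau$ we use the mean value theorem, together with \eqref{point} for $\xi m$ and $\zeta m$. This gives
\[
|G_m(H)-G_m(0)|\le CAB\,\tau^{-\alpha-\frac\beta2-\frac14}\times
\begin{cases}
(|H|_{\rm p}/\sqrt\tau)^{1/4},&|H|_{\rm p}\ge\sqrt\tau,\\
|H_1|/\tau+|H_2|/\sqrt\tau,&|H|_{\rm p}\le\sqrt\tau .
\end{cases}
\]
In both cases the last factor is at most $(|H|_{\rm p}/\sqrt\tau)^{1/4}$. If $H_2=0$, it is also at most $(|H_1|/\tau)^{5/8}$. This proves \eqref{four}.
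\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Define
\[
\mathcal M(t)=\sup_{0<s\le t}\big(s^{1/8}A(u(s))+s^{5/8}B(u(s))\big).
\]
By \eqref{finite} and Proposition \ref{prop:an}, $\mathcal M$ is finite and continuous on $(0,T^*)$, and $\mathcal M(0+)=0$.

Fix $t<T^*$ and $P\in\R^2$. By Peano's theorem there is a curve with $\dot X(s)=q(s,X(s))$ on $(0,t]$ and $X(t)=P$. By \eqref{sob}, $\norm{q(s)}_{L^\infty}$ is integrable on $(0,t)$, so $X$ has a limit $X(0)$. Let $m\in\{1,\xi/\zeta,\zeta\}$ and $H\in\R^2$. By \eqref{whole},
\[
\frac d{ds}\Big[\big(m(D)e^{-(t-s)L}u(s)\big)(X(s)+H)\Big]=-G_m^s(H),\qquad0<s<t,
\]
where $G^s_m$ is the function of Lemma \ref{lem:tr} at time $s$, with $X=X(s)$ and $\tau=t-s$.

The bracket is continuous at $s=0$, because $u(s)\to u_0$ in $L^2$. It is continuous at $s=t$, because $s\mapsto m\hat u(s)$ is continuous in $L^1$ there, by Proposition \ref{prop:an}. Therefore
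\begin{equation}\label{duh}
(m(D)u(t))(P+H)=\big(m(D)e^{-tL}u_0\big)(X(0)+H)-\int_0^tG_m^s(H)\,ds .
\end{equation}

The curve does not depend on $H$. Subtract from \eqref{duh} the same formula with $H=0$, and apply Lemmas \ref{lem:free} and \ref{lem:tr}. Since $A(u(s))B(u(s))\le\mathcal M(t)^2s^{-3/4}$ and $P$ is arbitrary, we obtain
\begin{align*}
A(u(t))&\le C\norm{u_0}_*t^{-1/8}+C\mathcal M(t)^2\int_0^ts^{-3/4}(t-s)^{-3/8}ds,\\
B(u(t))&\le C\norm{u_0}_*t^{-5/8}+C\mathcal M(t)^2\int_0^ts^{-3/4}(t-s)^{-7/8}ds .
\end{align*}
The integrals equal $Ct^{-1/8}$ and $Ct^{-5/8}$. Hence $\mathcal M\le C\norm{u_0}_*+C\mathcal M^2$. If $\eps_0$ is small, continuity gives $\mathcal M\le2C\norm{u_0}_*$ on $(0,T^*)$.

Finally, \eqref{duh} with $m=\zeta$ and $H=0$ gives
\[
\norm{\p_zu(t)}_{L^\infty}\le C\norm{u_0}_*t^{-1/2}+C\mathcal M(t)^2\int_0^ts^{-3/4}(t-s)^{-3/4}ds\le C\norm{u_0}_*t^{-1/2}.\qedhere
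\]
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:2D}]
Theorem \ref{thm:key} and Proposition \ref{prop:cont} give (i). Restarting the solution at a later time, they also show that $T^*=\infty$ and $u\in\mathbb E_\infty$ as soon as $\norm{u(t)}_*\le\eps_0$ for one $t<T^*$.

Suppose that there is no such $t$. Then $\norm{u(t)}_{L^\infty}\ge c$ on $[0,T^*)$. Multiply the second identity in \eqref{energy} by $t$ and use the first, to get
\[
\int_0^{T^*}\Big(\norm\omega^2+\norm j^2+t\norm{\omega_z}^2+t\norm{u_x}^2\Big)dt\le\norm{u_0}^2.
\]
By \eqref{agmon}, $\int_0^{T^*}t^{1/2}\norm u_{L^\infty}^2dt\le C\norm{u_0}^2$. Hence $T^*\le C\norm{u_0}^{4/3}$.

This dichotomy and Proposition \ref{prop:cont} give (iii). It also shows that every global solution lies in $\mathbb E_\infty$. Part (ii) then follows from Proposition \ref{prop:an} with $T=\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:3D}}\label{sec:3D}

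The obstacle named in \cite{LXY} is the choice of a weight function. We avoid weights by working in $L^1_z$, which controls the integral defining $w$. The decay needed to keep a positive radius of analyticity in $y$ comes from the dissipation in $x$ as well as in $z$. Exponential Fourier weights of the kind used below go back to \cite{FT}.

\subsection{Preliminaries: the linear problem in $L^1_z$}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:L1}
For fixed $\xi$ and $t>0$, the multiplier $e^{-t\ell(\xi,\cdot)}$ is convolution in $z$ with an even function $\kappa$ such that
\[
\norm\kappa_{L^1(\R)}+t^{1/2}\norm{\p_z\kappa}_{L^1(\R)}\le Ce^{-t|\xi|}.
\]
\end{lemma}

For forcing terms we use the norm
\[
\norm F_{\mathbb Y_\rho}=\sup_{t\ge0,\,k}(1+t)^{3/2}\Lambda^2e^\Phi\norm{\tilde F(t,k)}_{L^1_z}.
\]

\begin{lemma}\label{lem:lin3}
The function $\ba=e^{-tL}\ba_0+\int_0^te^{-(t-s)L}F(s)\,ds$ satisfies
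\[
\norm\ba_{\mathbb X_\rho}\le C\norm{\ba_0}_{\mathcal X_\rho}+C\rho^{-1}\norm F_{\mathbb Y_\rho}.
\]
\end{lemma}

\begin{proof}
Fix $k$, and put
\[
W=\Lambda^3e^\Phi,\qquad\gamma(s)=|\xi|+(1+s)^{-3/2}(1+|\eta|),\qquad\Gamma(s,t)=\frac\rho2\int_s^t\gamma .
\]
For $s\le t$ we have $\Lambda(t)/\Lambda(s)\le1+(t-s)|\xi|$. Since $\rho\le1$, it follows that
\begin{equation}\label{ratio}
\begin{aligned}
\frac{W(t)}{W(s)}e^{-(t-s)|\xi|}&\le C\exp\Big(-\tfrac12(t-s)|\xi|-\rho|\eta|\big((1+s)^{-\frac12}-(1+t)^{-\frac12}\big)\Big)\\
&\le Ce^{-\Gamma(s,t)}.
\end{aligned}
\end{equation}

The bound on $e^{-tL}\ba_0$ follows from Lemma \ref{lem:L1} and \eqref{ratio} with $s=0$. For $t\ge1$ we put $\p_z$ on the kernel. For $t\le1$ we put it on $\tilde\ba_0$, whose odd extension is in $W^{1,1}(\R)$.

For the integral term, note that
\[
W(s)\norm{\tilde F(s)}_{L^1_z}\le(1+s)^{-3/2}\Lambda(s)\norm F_{\mathbb Y_\rho}\le\gamma(s)\norm F_{\mathbb Y_\rho}.
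\]
By Lemma \ref{lem:L1} and \eqref{ratio}, it suffices to prove that
\[
\int_0^t\gamma(s)e^{-\Gamma(s,t)}ds\le\frac2\rho,\qquad
\int_0^t\frac{\gamma(s)e^{-\Gamma(s,t)}}{(t-s)^{1/2}}\,ds\le\frac C\rho\Big(\frac{\Lambda(t)}{1+t}\Big)^{\frac12}.
\]
The first integrand equals $\frac2\rho\p_se^{-\Gamma}$, which gives the first bound. We split the second integral in two parts. Where $1+s\le(1+t)/2$, we have $t-s\ge(1+t)/2$ and use the first bound. Elsewhere $\gamma(t)\le\gamma(s)\le3\gamma(t)$, so that part is at most $C(\gamma(t)/\rho)^{1/2}$. Since $\gamma(t)\le\Lambda(t)/(1+t)$, the lemma follows.
\end{proof}

\subsection{The nonlinear problem}

\begin{lemma}\label{lem:N3}
Under the assumption \eqref{ass3} on $\bU$,
\[
\norm{N(\ba,\bb)}_{\mathbb Y_\rho}\le C\norm\ba_{\mathbb X_\rho}\norm\bb_{\mathbb X_\rho},\qquad
\norm{N(\bU,\ba)+N(\ba,\bU)}_{\mathbb Y_\rho}\le C\eps_1\rho\norm\ba_{\mathbb X_\rho}.
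\]
\end{lemma}

\begin{proof}
We use two facts: $\norm{\int_0^zg}_{L^\infty_z}\le\norm g_{L^1_z}$, and $\norm g_{L^\infty_z}\le\norm{g_z}_{L^1_z}$ when $g(0)=0$. They show that the interaction of $\tilde\ba(k_1)$ with $\tilde\bb(k_2)$ in $N(\ba,\bb)$ has $L^1_z$ norm at most
\[
|k_2|\,\norm{\p_z\tilde\ba(k_1)}_{L^1_z}\norm{\tilde\bb(k_2)}_{L^1_z}+|k_1|\,\norm{\tilde\ba(k_1)}_{L^1_z}\norm{\p_z\tilde\bb(k_2)}_{L^1_z}.
\]
The function $\Phi$ is subadditive in $k$, and $|k|\le\Lambda$. Hence
\[
e^\Phi\norm{\tilde N(\ba,\bb)(t,k)}_{L^1_z}\le\frac{C\norm\ba_{\mathbb X_\rho}\norm\bb_{\mathbb X_\rho}}{(1+t)^{1/2}}\int_{\R^2}\frac{dk_1}{\Lambda(t,k_1)^2\Lambda(t,k-k_1)^{5/2}} .
\]
Splitting at $|k_1|=|k|/2$ shows that
\[
\int_{\R^2}\langle k_1\rangle^{-2}\langle k-k_1\rangle^{-5/2}dk_1\le C\langle k\rangle^{-2}.
\]
After rescaling the first frequency by $1+t$, the previous integral is therefore at most $C(1+t)^{-1}\Lambda(t,k)^{-2}$. This proves the first estimate.

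By the same two facts, the shear terms at frequency $k$ have $L^1_z$ norm at most $2|k|\norm{\p_z\bU}_{L^1_z}\norm{\tilde\ba(k)}_{L^1_z}$. This proves the second estimate.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:3D}]
Let
\[
\Psi(\ba)=e^{-tL}\ba_0-\int_0^te^{-(t-s)L}\big(N(\bU,\ba)+N(\ba,\bU)+N(\ba,\ba)\big)ds .
\]
Lemmas \ref{lem:lin3} and \ref{lem:N3} give
\[
\norm{\Psi(\ba)}_{\mathbb X_\rho}\le C\norm{\ba_0}_{\mathcal X_\rho}+C\eps_1\norm\ba_{\mathbb X_\rho}+C\rho^{-1}\norm\ba_{\mathbb X_\rho}^2 .
\]
They also show that $\Psi$ has Lipschitz constant at most $C\sqrt{\eps_1}$ on the ball of radius $\sqrt{\eps_1}\rho$. For small $\eps_1$ it is therefore a contraction of that ball. Its fixed point satisfies $\norm\ba_{\mathbb X_\rho}\le C\norm{\ba_0}_{\mathcal X_\rho}$.

To prove \eqref{decay3}, we combine the three bounds
\begin{gather*}
\norm{\tilde\ba}_{L^\infty_z}\le(1+t)^{-\frac12}\Lambda^{-\frac52}e^{-\Phi}\norm\ba_{\mathbb X_\rho},\qquad\int\Lambda^{-\frac52}dk\le\frac C{1+t},\\
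|\xi|^m|\eta|^ne^{-\Phi}\le(4/t)^m\rho^{-n}m!\,n!.
\end{gather*}
By dominated convergence, $\ba$ is continuous in space and vanishes at $z=0$ and as $z\to\infty$.

It remains to check the conditions on $\mathbf f$. The $L^1_z$ norm bounds the Fourier transform in $z$. So Duhamel's formula gives, for $t>0$,
\[
|\hat\ba(t,k,\zeta)|\le C(1+t^{-1})\,\ell^{-1}\langle k\rangle^{-2}e^{-\rho|\eta|}.
\]
Since $\int|\xi|\zeta^{-2}\ell^{-1}d\zeta=C|\xi|^{-1/2}$, the function $\hat{\mathbf f}=i\xi\zeta^{-2}\hat\ba$ is integrable on $\R^3$. Thus $\mathbf f$ is continuous, odd in $z$, and tends to zero at infinity. Hence $\bU+\ba$ solves \eqref{main}, with the equations holding in the sense of distributions.
\end{proof}

\section{Proof of Theorem \ref{thm:ill}}\label{sec:ill}

In this section $\norm\cdot$ is the norm of $L^2(\R_+;\mathbb C)$, or the corresponding operator norm. Let $R$ be the nonnegative self-adjoint multiplier $\zeta^{-2}$. For a real profile $V$ put
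\[
\mathcal B[V]v=-iVv+iV'\int_0^zv\,dz'.
\]
Hardy's inequality gives
\begin{equation}\label{Bnorm}
\norm{\mathcal B[V]}\le\norm V_{L^\infty}+2\norm{zV'}_{L^\infty}.
\end{equation}

Take $\bU=(0,\eps V(t))$ with $V(t)=e^{t\p_z^2}V_0$. Take $\xi^2=\eps\eta=1/\nu$, and rescale time by $t=\nu\tau$. Then $\tilde\ba=(0,v)$ solves the linearized system if and only if
\begin{equation}\label{mode}
\p_\tau v=\nu\p_z^2v-Rv+\mathcal B[V(\nu\tau)]v .
\end{equation}

For $V\in C_c^\infty((0,\infty))$ and $\nu\ge0$ write
\[
\mathcal Q_\nu[V]=\nu\p_z^2-R+\mathcal B[V]=\mathcal Q^0_\nu+K,\qquad K=iV'\int_0^z .
\]
The operator $\mathcal Q_\nu^0=\nu\p_z^2-R-iV$ generates a contraction semigroup, and $K$ is compact. Moreover,
\begin{equation}\label{split}
e^{\tau\mathcal Q_\nu}=e^{\tau\mathcal Q^0_\nu}+\int_0^\tau e^{(\tau-s)\mathcal Q_\nu}Ke^{s\mathcal Q_\nu^0}ds .
\end{equation}
The integral is a compact operator. So the spectrum of $e^{\mathcal Q_0[V]}$ outside the closed unit disc consists of isolated eigenvalues of finite multiplicity.

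\begin{lemma}[An unstable profile]\label{lem:eig}
There is a real $V_0\in C_c^\infty((0,\infty))$ with $\int zV_0\,dz=0$ such that $e^{\mathcal Q_0[V_0]}$ has spectral radius greater than $1$.
\end{lemma}

\begin{proof}
\textit{Step 1 (Reduction to an ODE).} Let $V$ be real, bounded and zero for $z>Z$. For $\operatorname{Re}\lambda>0$ put $\sigma=\lambda+iV$, and solve
\[
h'=-F/\sigma^2,\qquad F'=1-\sigma h,\qquad h(0)=F(0)=0 .
\]
Using principal square roots, define the holomorphic function
\[
E_V(\lambda)=1-\lambda h(Z)+\lambda^{-1/2}F(Z).
\]
Suppose that $V\in C_c^\infty((0,Z))$ and $E_V(\lambda)=0$. Then $F''=F/\lambda$ for $z\ge Z$, and $F'(Z)=-\lambda^{-1/2}F(Z)$. So $F$ decays exponentially.

Let $v=-F''=(\sigma h)'$. This function is nonzero, because $F'(0)=1$ and $F$ decays. It satisfies $Rv=F$ and $\int_0^zv=\sigma h$. Hence
\[
\sigma v-iV'\int_0^zv=\sigma^2h'=-Rv,
\]
which says that $\mathcal Q_0[V]v=\lambda v$.

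\textit{Step 2 (A zero of $E_V$).} Take $V=\sqrt3$ on $(0,Z)$, so that $\sigma=\lambda+i\sqrt3$ there. Then $F=\sqrt\sigma\sinh(z/\sqrt\sigma)$ and $\sigma h=1-\cosh(z/\sqrt\sigma)$. As $Z\to\infty$,
\[
2e^{-Z/\sqrt\sigma}E_V(\lambda)\longrightarrow\frac\lambda\sigma+\frac{\sqrt\sigma}{\sqrt\lambda}=\frac{\lambda^{3/2}+\sigma^{3/2}}{\sigma\sqrt\lambda},
\]
locally uniformly in $\operatorname{Re}\lambda>0$. The limit is not identically zero. It vanishes at $\lambda=e^{-i\pi/3}$, where $\sigma=e^{i\pi/3}$. By Hurwitz's theorem, $E_V$ has a zero in the right half-plane for some large $Z$, which we now fix.

Approximate $V$ boundedly and in $L^1(0,Z)$ by real functions in $C_c^\infty((0,Z))$. By Gronwall's inequality the corresponding functions $E$ converge locally uniformly. Hurwitz's theorem and Step 1 then give a smooth $V_1$ such that $e^{\mathcal Q_0[V_1]}$ has an eigenvalue of modulus greater than $1$.

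\textit{Step 3 (The moment condition).} Choose a real $\psi\in C_c^\infty((0,\infty))$ with $\int z\psi\,dz=\int zV_1\,dz$. Put $V_0=V_1-r^{-2}\psi(z/r)$, so that $\int zV_0\,dz=0$. By \eqref{Bnorm}, $e^{\mathcal Q_0[V_0]}\to e^{\mathcal Q_0[V_1]}$ in norm as $r\to\infty$. An isolated eigenvalue of finite multiplicity persists under small perturbations, so any large $r$ will do.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:ill}]
\textit{Step 1 (An invariant cone).} Let $T=e^{\mathcal Q_0[V_0]}$. Let $\Pi$ be the spectral projection onto its eigenvalues of largest modulus, and put $\Pi'=I-\Pi$. There are $1<r_1<r_2$ such that, for all $n\ge0$,
\[
\norm{T^n\Pi'v}\le Cr_1^n\norm{\Pi'v},\qquad\norm{T^n\Pi v}\ge cr_2^n\norm{\Pi v}.
\]
Let $\mathcal C=\{v:\norm{\Pi'v}\le\norm{\Pi v}\}$. If $v\in\mathcal C$ and $\norm{S-T^n}\le3$, then
\[
\norm{\Pi Sv}\ge(cr_2^n-6\norm\Pi)\norm{\Pi v},\qquad\norm{\Pi'Sv}\le(Cr_1^n+6\norm{\Pi'})\norm{\Pi v}.
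\]
Fix $n=n_0$ so large that every such $S$ preserves $\mathcal C$ and satisfies $\norm{\Pi Sv}\ge2\norm{\Pi v}$ on it. The cone has nonempty interior, so it contains some nonzero $\phi\in C_c^\infty((0,\infty))$.

\textit{Step 2 (Viscosity and time dependence).} As $\nu\to0$, the multipliers $e^{s(\nu\p_z^2-R)}$ converge strongly to $e^{-sR}$. By the Dyson series, $e^{s\mathcal Q_\nu}$ and the adjoint of $e^{s\mathcal Q_\nu^0}$ also converge strongly, with uniform bounds. Since $K$ is compact, the integral in \eqref{split} converges in norm. The first term of \eqref{split} is a contraction, so
\[
\limsup_{\nu\to0}\norm{e^{n_0\mathcal Q_\nu[V_0]}-T^{n_0}}\le2 .
\]
By \eqref{Bnorm}, $\norm{\mathcal B[V(t)]-\mathcal B[V_0]}\to0$ as $t\to0$. Duhamel's formula now gives $t_0,\nu_0>0$ with the following property. If $\nu\le\nu_0$, the solution operator $S$ of \eqref{mode} over any interval of length $n_0$ in $[0,t_0/\nu]$ satisfies $\norm{S-T^{n_0}}\le3$.

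Choose $\eta$ such that $\eps\eta t_1=mn_0$, where $m$ is a large integer. By Step 1, the solution starting from $\phi$ has $\norm{\Pi v}\ge2^m\norm{\Pi\phi}$ at $t=t_1$. This proves \eqref{growth}.

\textit{Step 3 (Consequences).} The solution at time $t_1$ depends continuously on $k$. Take $\tilde\ba_0=(0,g(k)\phi(z))$, with $g$ smooth and supported close enough to $(\sqrt{\eps\eta},\eta)$. If \eqref{false} held for the real and imaginary parts of these data, Plancherel's theorem would give
\[
e^{c_0\eps t_1\eta}\le M'\eta^n\exp\big(r\sqrt{\eps\eta}+\varrho\,\eta^{1/s}\big)
\]
for arbitrarily large $\eta$, with $M'$ independent of $\eta$. This is false if $s>1$, and also if $s=1$ and $\varrho<c_0\eps t_1$.

Finally, let $\eps$ be small. By Remark \ref{rem:shear}, Theorem \ref{thm:3D} applies with $\rho=1$. The real data just constructed belong to $\mathcal X_1$. Let $\ba^\delta$ be the nonlinear solution for $\delta$ times such a datum. By Lemmas \ref{lem:lin3} and \ref{lem:N3}, $\ba^\delta/\delta$ converges in $\mathbb X_1$ to the linearized solution as $\delta\to0$. It then converges in $L^2$ at each time, because $\norm{\tilde\ba}_{L^2_z}^2\le\Lambda^{-11/2}\norm\ba_{\mathbb X_1}^2$. So \eqref{false} for small nonlinear solutions would imply \eqref{false} for these linearized solutions, which we have excluded.
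\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:ker} and \ref{lem:L1}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:ker}]
Put $n=\alpha+\beta$ and $\Xi=(\xi,\zeta)$. Extended by zero to $\zeta=0$, the symbol $\xi^\alpha\zeta^\beta e^{-\ell}$ is smooth away from the origin. Each of its derivatives of order $i$ is a linear combination of terms $\xi^{\alpha'}\zeta^{\beta'}e^{-\ell}$, with $\alpha'\ge0$ and $\alpha'+\beta'\ge n-i$.

The function $\xi^{\alpha'}\zeta^{\beta'}e^{-\xi^2/(2\zeta^2)}$ is homogeneous of degree $\alpha'+\beta'$ and bounded on the unit circle. The remaining factor is at most $e^{-\ell/2}\le Ce^{-c|\Xi|}$, since $\ell\ge\max(\zeta^2,2|\xi|)$. So the derivatives of order $i$ are $O(|\Xi|^{n-i}e^{-c|\Xi|})$.

The part of the symbol in $|\Xi|\sim2^l$ therefore has a kernel bounded by
\[
C2^{l(n+2)}e^{-c2^l}\big(1+2^l(|x|+|z|)\big)^{-n-3}.
\]
Summing over $l\in\mathbb Z$ gives the bound on $K_1$. Estimate \eqref{mom} follows from the scaling $K_\tau(x,z)=\tau^{-\frac32-\alpha-\frac\beta2}K_1(x/\tau,z/\sqrt\tau)$.
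\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:L1}]
By scaling we may take $t=1$. Recall that the $L^1(\R)$ norm of a kernel is controlled by the $H^1(\R)$ norm of its symbol.

Suppose first that $|\xi|\le1$. We have $1-e^{-1/\zeta^2}\in H^1(\R)$. By dilation, $e^{-\xi^2/\zeta^2}$ is the symbol of a measure whose total variation is bounded uniformly in $\xi$. The kernel $\kappa$ is the convolution of this measure with the heat kernel, which gives the claim.

If $|\xi|\ge1$, then $|\zeta|\le\ell^{1/2}$ and $|\p_\zeta\ell|\le2\ell/|\zeta|\le2\ell^{3/2}$. Moreover $e^{-\ell}\le e^{-|\xi|}e^{-\ell/2}$. Hence $e^{-\ell}$ and $\zeta e^{-\ell}$ have $H^1_\zeta$ norms at most $Ce^{-|\xi|}$.
\end{proof}

\end{document}
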